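# Sharing Equality is Linear, by Heights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two λ-terms stored as DAGs may unfold to the same, exponentially larger, term. Condoluci, Accattoli and Sacerdoti Coen proved that this can be decided in linear time, and that the smallest equivalence witnessing it can be computed within the same bound.

We give a short, self-contained proof of their theorem, based on the *height* of a node. Labelling each bound variable with the height of its binder makes the problem first-order. Visiting nodes from highest to lowest then makes the algorithm an ordinary depth-first search for connected components.

## 1 Introduction

### Where the Problem Comes From

*Conversion with sharing.* Evaluating a λ-term can make it exponentially larger, so implementations share subterms and return DAGs. A proof assistant must also compare the results. It has to decide *sharing equality*, that is, whether two DAGs unfold to α-equivalent terms, and it cannot afford to build those terms.

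*Previous work.* Accattoli and Dal Lago gave a quadratic algorithm [1], and Grabmayer and Rochel a quasi-linear one that also handles `letrec` [7]. Accattoli and Sacerdoti Coen observed [2] that Paterson and Wegman's linear unification algorithm [9] can be adapted to the task. Condoluci, Accattoli and Sacerdoti Coen [5] developed the theory and proved the linear bound in full. Their theorem allows open terms, overlapping DAGs, and any number of simultaneous comparisons, and it produces the smallest *sharing equivalence* that validates them. We know of no later simplification of their proof.

### Deciding Sharing Equality

*Two obstacles.* The first obstacle is binding. In λx. x (λy. x) the two occurrences of x may be a single node, although their de Bruijn indices are 0 and 1. An index belongs to a path, and there may be exponentially many paths.

The second obstacle is scheduling. To avoid a union-find structure, an equivalence class must be built only after all requests to extend it are known. In [5] this is arranged by recursing upwards to parents while other classes are under construction.

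*Contributions: one function for both obstacles.* The height of a node is the length of a longest downward path from it. It is unchanged by unfolding, and it strictly decreases along every path. This has two consequences.

- *Binders.* Among the abstractions above a variable, its binder is identified by its height. Unlike a de Bruijn index, this number does not depend on the path, so it can be stored in the variable node.
- *Scheduling.* A request to equate two nodes generates requests only at smaller heights. If higher nodes are treated first, no request arrives too late.

*What is simpler.* The proof in [5] goes through about fifty auxiliary statements. They include a theory of relations up to other relations and an order on the call stack. Ours consists of three lemmas, one cycle of implications, and three short propositions, and it imports no result from [5]. The algorithm is one ten-line procedure with a single failure test. It needs no parent pointers, queues, cycle detection, or separate pass for variables.

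The final theorem of [5] is worded for the particular program given there. We obtain all its guarantees with our own program. To cover the literal statement too, Appendix A verifies the original program by the same method.

## 2 Related Techniques and Design Choices

Nothing in this section is needed for the proofs.

*Related techniques.* Each of our two uses of heights has antecedents.

- *Canonical names.* Sato and Pollack [12], and Pollack, Sato and Ricciotti [10], compute the name of a binder from its body, so that α-equivalence becomes identity. Axelsson and Claessen [3] also choose names from the bottom up. Our labels are an instance of this idea. They depend only on the shape of the body, which makes them computable on a DAG.
- *Hashing modulo α.* Maziarz et al. [8] use tags that distinguish a term from its own subterms. Blaauwbroek, Olšák and Geuvers [4] represent variables by hashes of their binders. Both works compare all subterms of a term, with superlinear bounds.
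- *Acyclic structures.* Working level by level is classical for common subexpressions [6] and for minimising acyclic automata [11]. Those algorithms go upwards and find the largest equivalence. We go downwards, since we want the smallest.
- *Unification.* Choosing a canonic node in each class, and propagating requests only between a node and its canonic, is due to Paterson and Wegman [9].

The definitions of Section 3 and the equivalence of (a), (c) and (d) in Theorem 3 come from [5]. What we add is condition (b) of that theorem, and the proof and algorithm built around it.

*Design choices.* As in [5], the input is assumed to be a well-formed λ-graph, and time is measured on a RAM. The algorithm is deterministic and uses no hashing. The only numbers it computes are smaller than the number of nodes.

## 3 Preliminaries

*Terms as graphs.* We consider finite graphs whose nodes have one of four *kinds*:

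- an *application* $n$ has two children, $n.1$ and $n.2$;
- an *abstraction* $n$ has one child, $n.1$;
- a *free variable* has no children, and has a name carried by no other node;
- a *bound variable* $n$ has no children, and points to an abstraction $b(n)$, its *binder*.

A *root* is a node that is not a child of any node. For a word $\tau$ over $\{1,2\}$, we write $n.\tau$ for the node reached from $n$ by following $\tau$. When this node exists, $\tau$ is a *position* of $n$.

**Definition (λ-graph).** Such a graph is a *λ-graph* if its child edges form no cycle and it satisfies *domination*: whenever $r$ is a root and $r.\tau$ is a bound variable, $b(r.\tau)=r.\sigma$ for some prefix $\sigma$ of $\tau$.

From now on $G$ is a λ-graph with $N$ nodes.

*Readback.* The *readback* $[\![r]\!]$ of a root $r$ is the λ-term whose syntax tree has the positions of $r$, with the kind of $r.\tau$ at position $\tau$. A free variable carries its name. A bound variable carries its de Bruijn index, the number of abstractions strictly between its binder and itself on the path $\tau$. Equality of readbacks is thus α-equivalence of the unfolded terms.

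*Sharing equivalences.* A relation $R$ on nodes is *homogeneous* if related nodes have the same kind. It is *propagated* if, whenever $n\mathrel R m$ and $n,m$ have the same kind, $n.i\mathrel R m.i$ for every child index $i$.

**Definition (Sharing equivalence).** A *sharing equivalence* is a homogeneous, propagated equivalence relation that is also

- *open*: related free variables are the same node;
- *scoped*: related bound variables have related binders.

**Definition (Query, spreading).** A *query* $Q$ is a set of pairs of roots. Its *spreading* $Q^\#$ is the intersection of all propagated equivalence relations containing $Q$.

So $Q^\#$ is the smallest propagated equivalence containing $Q$. In particular, if it is a sharing equivalence, it is the smallest one containing $Q$.

## 4 The Theory of Heights

*Heights and labels.* Let $h(n)=0$ if $n$ is a variable, and $h(n)=1+\max_i h(n.i)$ otherwise. The *label* of $n$ is

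$$
\ell(n)=\begin{cases}
(\mathsf{app},\,h(n)) & \text{if $n$ is an application,}\\
(\mathsf{abs},\,h(n)) & \text{if $n$ is an abstraction,}\\
(\mathsf{free},\,\text{name of } n) & \text{if $n$ is a free variable,}\\
(\mathsf{bound},\,h(b(n))) & \text{if $n$ is a bound variable.}
\end{cases}
$$

Nodes with the same label have the same kind and the same height. A relation *preserves labels* if related nodes have the same label.

The *unfolding* $U(n)$ is the tree with the positions of $n$ that carries $\ell(n.\tau)$ at position $\tau$. It is a first-order term, with head $\ell(n)$ and arguments $U(n.i)$.

*Example.* In λx. x (λy. x) the outer abstraction has height 3. Both occurrences of x have the label $(\mathsf{bound},3)$, whether or not they are shared.

**Lemma 1 (Preservation).** *Let $R$ be homogeneous and propagated, and let $n\mathrel R m$. Then $h(n)=h(m)$. If moreover $R$ preserves labels, then $U(n)=U(m)$.*

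*Proof.* The nodes $n$ and $m$ have the same number of children, and corresponding children are related. Both claims follow by induction on $h(n)$. ∎

The next lemma is the only place where domination and de Bruijn indices are used.

**Lemma 2 (Heights identify binders).** *For roots $r$ and $s$, we have $[\![r]\!]=[\![s]\!]$ if and only if $U(r)=U(s)$. In that case, whenever $r.\tau$ is a bound variable, there is a position $\sigma$ with $b(r.\tau)=r.\sigma$ and $b(s.\tau)=s.\sigma$.*

*Proof.* Either equality implies that $r$ and $s$ have the same positions, the same kind at each position, and the same name at each free variable. So assume this. Then $h(r.\sigma)=h(s.\sigma)$ for every position $\sigma$, since both are the height of the subtree at $\sigma$. Hence the two readbacks, and likewise the two unfoldings, can differ only at bound variables.

Let $\tau$ be the position of a bound variable. By domination, $b(r.\tau)=r.\sigma$ and $b(s.\tau)=s.\sigma'$ for prefixes $\sigma,\sigma'$ of $\tau$. From one abstraction on the branch $\tau$ to the next, the height strictly decreases, and so does the number of abstractions still to be met. Both quantities are the same for $r$ and for $s$. Therefore

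$$
\ell(r.\tau)=\ell(s.\tau)\iff\sigma=\sigma'\iff\text{the two de Bruijn indices at $\tau$ agree.}
$$

Both claims follow. ∎

*The sharing equality theorem.* All the conditions on variables can now be replaced by a comparison of labels.

**Theorem 3 (Sharing equality).** *For a query $Q$, the following are equivalent:*

- *(a) $[\![r]\!]=[\![s]\!]$ for all $(r,s)\in Q$;*
- *(b) $Q^\#$ preserves labels;*
- *(c) $Q^\#$ is a sharing equivalence;*
- *(d) some sharing equivalence contains $Q$.*

*Proof.* (a)⇒(b). Having the same unfolding is a propagated equivalence relation. It contains $Q$ by Lemma 2, so it contains $Q^\#$. Nodes with the same unfolding have the same label.

(b)⇒(c). Since $Q^\#$ preserves labels, it is homogeneous and open. It remains to show that it is scoped. By Lemma 1, nodes related by $Q^\#$ have the same unfolding, so they have their bound variables at the same positions. Define $n\equiv m$ to mean that

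$$
n\mathrel{Q^\#}m,\quad\text{and}\quad b(n.\tau)\mathrel{Q^\#}b(m.\tau)\ \text{ for every bound-variable position $\tau$ of $n$.}
$$

This is an equivalence relation because $Q^\#$ is one. It is propagated because $Q^\#$ is, and because a position $\tau$ of $n.i$ is the position $i\tau$ of $n$.

It also contains $Q$. Indeed, for $(r,s)\in Q$, Lemma 2 shows that each pair of binders in question has the form $(r.\sigma,s.\sigma)$. This pair lies in $Q^\#$ by propagation along $\sigma$.

Hence $Q^\#$ is contained in $\equiv$. Taking $\tau$ empty shows that $Q^\#$ is scoped.

(c)⇒(d). The relation $Q^\#$ contains $Q$.

(d)⇒(a). A sharing equivalence preserves heights, by Lemma 1. Being open and scoped, it then preserves labels. By Lemma 1 again it preserves unfoldings, and Lemma 2 gives (a). ∎

*Remark.* Having the same unfolding is not itself a sharing equivalence. The variables x and y in λx. x a and λy. a y have the same label, but their binders have different unfoldings. This is why (b)⇒(c) uses the fact that a query relates roots.

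## 5 The Height Check

By Theorem 3, it suffices to compute $Q^\#$ and test whether it preserves labels.

*Intuitions.* Requests to equate two nodes are stored as undirected *query edges*, kept apart from the edges of $G$. Loops and repeated edges are allowed. The algorithm explores the connected components of the query edges by depth-first search, highest nodes first. Each node $n$ receives a pointer $\mathsf{can}(n)$, initially undefined, to the *canonic* node from which its component was entered. We call $n$ *assigned* once this pointer is set.

**Algorithm 1: the Height Check.**

```
Check(G, Q):
 1   compute the height and the label of every node
 2   create a query edge {r, s} for each (r, s) in Q
 3   for each node c, in order of non-increasing height:
 4       if can(c) is undefined: Visit(c, c)
 5   return can

Visit(n, c):
 6   if ℓ(n) ≠ ℓ(c): fail
 7   can(n) := c
 8   for each child index i of n: create a query edge {n.i, c.i}
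 9   for each query edge {n, m}:
10       if can(m) is undefined: Visit(m, c)
```

A failure stops the whole algorithm. `Visit` is called only on unassigned nodes, and it either fails or assigns its first argument at once. So each node is visited at most once, and canonics are never overwritten.

### 5.1 Correctness and Completeness

**Lemma 4 (Invariants).** *In every run:*

1. Soundness: *$n\mathrel{Q^\#}m$ for every query edge $\{n,m\}$, and $n\mathrel{Q^\#}c$ for every call `Visit`$(n,c)$.*
2. No late edges: *no query edge is created at a node that is already assigned.*

*Proof.* (1) We use induction along the run. The edges of line 2 come from $Q$. The calls of line 4 are covered by reflexivity, and those of line 10 by symmetry and transitivity. Line 8 is reached only when $n$ and $c$ have the same kind, so its edges are covered by propagation.

(2) Line 2 precedes all assignments, so consider line 8 in `Visit`$(n,c)$. By line 6, every node assigned so far has the height of its canonic. That canonic is $c$ or a node taken earlier at line 3. So every assigned node has height at least $h(c)=h(n)$, whereas $n.i$ and $c.i$ have smaller height. ∎

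Write $n\sim m$ for $\mathsf{can}(n)=\mathsf{can}(m)$.

**Proposition 5 (Correctness).** *If Algorithm 1 returns, then $\sim$ equals $Q^\#$ and preserves labels.*

*Proof.* Every node is assigned, by lines 3–4. It has the label of its canonic, by line 6. So $\sim$ is an equivalence relation that preserves labels, and it is contained in $Q^\#$ by Lemma 4(1).

We claim that the two ends of every query edge are related by $\sim$. Let $\{n,m\}$ be an edge with $n\ne m$, and suppose $n$ is assigned first, in `Visit`$(n,c)$. By Lemma 4(2) the edge already exists at that moment. So lines 9–10 ensure that $m$ is assigned before this call returns. All calls nested in it have second argument $c$, so $\mathsf{can}(m)=c$. This proves the claim.

By the claim and line 2, $\sim$ contains $Q$. By the claim and line 8, it is propagated: if $n$ and $m$ have canonic $c$, then $n.i\sim c.i\sim m.i$. Hence it contains $Q^\#$. ∎

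**Proposition 6 (Completeness).** *If Algorithm 1 fails, then $Q^\#$ does not preserve labels.*

*Proof.* The failing call has $\ell(n)\neq\ell(c)$, and $n\mathrel{Q^\#}c$ by Lemma 4(1). ∎

### 5.2 Linearity

*Data structures.* Each node stores its height, its label, its canonic, and a linked list of its query edges. Labels are compared in constant time, since free variables can be compared by address. Creating a query edge also takes constant time.

**Proposition 7 (Linear termination).** *Algorithm 1 stops in time $O(N+|Q|)$.*

*Proof.* Each node has at most two children, so a memoised traversal computes all heights in time $O(N)$. The labels are read off the heights. Heights are less than $N$, so placing the nodes in $N$ buckets gives the order of line 3 in time $O(N)$.

Each node is visited at most once, and each visit creates at most two query edges. So there are at most $|Q|+2N$ query edges. Apart from its recursive calls, a visit takes constant time plus one scan of the edge list of its node. By Lemma 4(2), that list no longer changes. The lists have total length at most $2(|Q|+2N)$. ∎

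We can now assemble the main result.

**Theorem 8 (Sharing equality is linear).** *Given a λ-graph $G$ and a query $Q$, Algorithm 1 stops in time $O(|G|+|Q|)$. It succeeds if and only if some sharing equivalence contains $Q$, which holds if and only if $[\![r]\!]=[\![s]\!]$ for all $(r,s)\in Q$. On success it returns the smallest sharing equivalence containing $Q$, represented by one pointer per node.*

*Proof.* Proposition 7 gives the time bound. By Propositions 5 and 6, the algorithm succeeds exactly when $Q^\#$ preserves labels, and it then returns $Q^\#$. Theorem 3 gives the two characterisations of success and shows that $Q^\#$ is then a sharing equivalence. It is the smallest one containing $Q$ by the definition of spreading. ∎

## 6 Conclusions

The linearity of sharing equality follows from two facts about heights: unfolding preserves them, and they decrease along paths. These facts give bound variables canonical names that are compatible with sharing. They also give an order in which every equivalence class can be completed by one depth-first search. Both uses depend on acyclicity, so the argument does not apply to graphs with `letrec` cycles.

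## Appendix A: The Original Algorithm

Theorem 8 does not depend on this appendix. Here we show that its conclusions also hold for the two-phase program of [5], which never computes heights.

In our notation, that program starts from the query edges of $Q$ and calls `Build` on each node that is still unassigned.

```
Build(c):
    can(c) := c;  mark c active;  queue := [c]
    while queue is not empty:
        n := pop(queue)
(P)     for each parent p of n:
            if can(p) is undefined: Build(p)
            else if can(p) is active: fail
(E)     for each query edge {n, m}:
            if can(m) is undefined:
                if m and c have different kinds: fail
                create the query edges {m.i, c.i}
                can(m) := c;  push m on queue
            else if can(m) ≠ c: fail
    mark c finished
```

The second phase examines each variable $v$ with $w=\mathsf{can}(v)\neq v$. It fails if $v$ is free, or if $v$ is bound and $b(v)\not\sim b(w)$.

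*Invariants.* By the induction of Lemma 4(1), all query edges, all pairs $(n,\mathsf{can}(n))$, and all pairs $(m,c)$ examined in (E) lie in $Q^\#$.

Once (P) is complete for $n$, every parent of $n$ has a finished canonic. A new edge joins a child of an unassigned node $m$ to a child of an active node $c=\mathsf{can}(c)$, and neither $m$ nor $c$ can then be a parent of $n$. So the edge list of $n$ is final when (E) starts.

*Linearity.* Parent lists can be computed in linear time. Each node is assigned and queued at most once, at the cost of at most two new edges. Its parent list and its final edge list are scanned at most once. The second phase takes constant time per node.

*Correctness.* If the first phase returns, (E) has been completed for every node, so the ends of every query edge have the same canonic. As in Proposition 5, $\sim$ equals $Q^\#$. It is homogeneous because of the test on kinds.

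The second phase tests openness and scoping between each variable and its canonic. By transitivity, this amounts to testing all related pairs. So it succeeds exactly when $Q^\#$ is a sharing equivalence.

*Completeness.* Suppose $Q^\#$ is homogeneous. We show that the first phase cannot fail. By Lemma 1, $Q^\#$ preserves heights. A call `Build`$(p)$ made by `Build`$(c)$ therefore has $h(p)>h(n)=h(c)$, so the current $c$ is always the unique highest active node.

- In (P), $h(\mathsf{can}(p))=h(p)>h(c)$, so $\mathsf{can}(p)$ is not active.
- In (E), the test on kinds passes because $m\mathrel{Q^\#}c$.
- In (E), suppose $\mathsf{can}(m)=c'\neq c$. Then $h(c')=h(c)$, so $c'$ is finished. Hence the final edge list of $m$, which contains $\{m,n\}$, has been scanned without failure. This forces $\mathsf{can}(n)=c'$, a contradiction.

Thus the program runs in linear time, succeeds exactly when $Q^\#$ is a sharing equivalence, and then returns $Q^\#$. Theorem 3 gives the remaining conclusions of Theorem 8. ∎
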